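\documentclass[a4paper]{amsart}
\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\title[Dirichlet eigenvalues in domains with a thin tube]
{A short proof of the sharp asymptotics of Dirichlet eigenvalues in domains with a thin tube}
\author{Claude}
\date{Autonomous unpublished manuscript}
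\maketitle

\noindent
{\bf Abstract.} We give a short, self-contained proof of the sharp asymptotics of all the branches issuing from a multiple Dirichlet eigenvalue when a shrinking tube is attached to the domain. One application of the Cauchy--Schwarz inequality places the perturbed Green operator between two block-diagonal operators, and this determines every branch up to a small \emph{relative} error.

The main theorem of Abatangelo and Ognibene on this problem, as stated in January 2023, has the correct exponents, but its coefficients are in general incorrect beyond the first group of branches. We give a counterexample and prove the theorem, under the original hypotheses, with the correct coefficients. The argument also covers a shrinking Neumann window.

\medskip
\noindent{\bf Keywords.} Dirichlet Laplacian; multiple eigenvalues; thin tubes; torsional rigidity; Schur complement.

\medskip
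\noindent{\bf MSC classification.} 35P15; 35J25; 35B25.

\section{Introduction and main results}

This paper is concerned with the way a multiple eigenvalue of the Dirichlet Laplacian splits when a thin tube is attached to the domain.

Let $d\ge2$ and let $\Omega\subset\R^d$ be bounded, open and connected. We write $x=(x',x_d)$ and suppose that, for some $r_0>0$,
\[
 B'_{r_0}:=B_{r_0}\cap\{x_d=0\}\subset\partial\Omega,
 \qquad B^+_{r_0}:=B_{r_0}\cap\{x_d>0\}\subset\Omega .
\]
For a nonempty, relatively open set $\Sigma\subset B'_{r_0}$ and small $\e>0$, put
\[
 T_\e:=\e\Sigma\times(-1,0],\qquad \Omega_\e:=\Omega\cup T_\e,
 \qquad\text{where we assume }\ \overline\Omega\cap\overline{T_\e}=\overline{\e\Sigma}.
\]
This is the setting of \cite{AO}, except that we need no regularity of $\partial\Sigma$. Let $(\lambda_n)_{n\geq1}$ and $(\lambda_n^\e)_{n\geq1}$ be the Dirichlet eigenvalues of $\Omega$ and $\Omega_\e$, in non-decreasing order and repeated according to multiplicity. We fix an eigenvalue
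\[
 \lambda:=\lambda_N=\dots=\lambda_{N+m-1}
\]
of multiplicity exactly $m$, and call $E$ its eigenspace. Functions are real valued and extended by zero, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ refer to $L^2(\R^d)$. Eigenvalues of forms on subspaces of $E$ are taken with respect to this scalar product. On $\{x_d=0\}$, the derivative $\partial_d$ is taken from above.

The planar problem was treated by Gadyl'shin \cite{Gad} with matched asymptotic expansions. In general dimension, simple eigenvalues were studied by Abatangelo, Felli and Terracini \cite{AFT} and by Felli and Ognibene \cite{FO}, under additional assumptions. Abatangelo and Ognibene \cite{AO} considered general sections and arbitrary multiplicity, following the scheme developed for small holes by Abatangelo, L\'ena and Musolino \cite{ALM}. All references to \cite{AO} are to its version of January 2023. We take from it the following notion.

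\begin{definition}\label{def:T}
The \emph{thin torsional rigidity} associated with a Dirichlet eigenfunction $\varphi$ of $\Omega$ is
\[
 \T_\e(\varphi):=\sup_{u\in H^1_0(\Omega_\e)}
 \Big\{2\int_{\e\Sigma}u\,\partial_d\varphi\dx'-\int_{\Omega_\e}|\nabla u|^2\dx\Big\}.
\]
\end{definition}

This is a quadratic form on $E$. We denote its eigenvalues by $\tau_1^\e\ge\dots\ge\tau_m^\e$. Our first result says that they describe all the branches, however different their rates may be.

\begin{theorem}\label{thm:rel}
For $i=1,\dots,m$,
\[
 \lambda_N-\lambda^\e_{N+i-1}=(1+o(1))\,\tau_i^\e\qquad\text{as }\e\to0 .
\]
\end{theorem}

The corresponding result in \cite[Theorem 1.3]{AO} has the error $o(\tau_1^\e)$, which hides the branches of higher order.

To find the size of $\tau_i^\e$, one sorts the eigenfunctions by their behavior at the junction. They extend analytically across $B'_{r_0}$ by odd reflection, and the \emph{order} of an eigenfunction is the degree of the first nonzero term of its Taylor series at $0$. The next statement comes from \cite{ALM,AO}; we include its proof.

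\begin{proposition}\label{prop:order}
There are unique integers $0<k_1<\dots<k_p$ and a unique $L^2$-orthogonal decomposition $E=E_1\oplus\dots\oplus E_p$ into nonzero subspaces such that all the nonzero elements of $E_j$ have order $k_j$.
\end{proposition}

Let $m_j:=\dim E_j$. For $u\in E_j$, let $\fB u$ be the Taylor term of $u$ of degree $k_j$, and extend $\fB$ linearly to $E$. Let
\[
 \Pi:=\R^d_+\cup\big(\Sigma\times(-\infty,0]\big),
\]
and let $\mathcal D^{1,2}(\Pi)$ be the completion of $C_c^\infty(\Pi)$ in the norm $\|\nabla\cdot\|$. For $u\in E$, let $U_u$ be the function attaining
\[
 \T_\Pi(\Sigma,\fB u):=\sup_{w\in\mathcal D^{1,2}(\Pi)}
 \Big\{2\int_\Sigma w\,\partial_d\fB u\dx'-\int_\Pi|\nabla w|^2\dx\Big\}.
\]
We shall see that
\[
 \fT(u,v):=\int_\Pi\nabla U_u\cdot\nabla U_v\dx
\]
is a scalar product on $E$. Let $P_j$ be the $\fT$-orthogonal projection onto $E_{<j}:=E_1\oplus\dots\oplus E_{j-1}$, with $P_1=0$, and define the Schur complement
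\begin{equation}\label{eq:S}
 \fS_j(u,v):=\fT(u-P_ju,\,v-P_jv),\qquad u,v\in E_j .
\end{equation}
Equivalently, $\fS_j(u,u)=\min_{v\in E_{<j}}\T_\Pi(\Sigma,\fB u-\fB v)$. We denote the eigenvalues of $\fS_j$ by
\[
 \sigma_{j,1}\ge\dots\ge\sigma_{j,m_j}>0 .
\]
Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $1\le j\le p$, $1\le\ell\le m_j$ and $i=m_1+\dots+m_{j-1}+\ell$. Then
\begin{equation}\label{eq:main}
 \lambda^\e_{N+i-1}=\lambda_N-\sigma_{j,\ell}\,\e^{d-2+2k_j}+o(\e^{d-2+2k_j})
 \qquad\text{as }\e\to0 .
\end{equation}
\end{theorem}

In \cite[Theorem 1.6]{AO}, formula \eqref{eq:main} is asserted with $\sigma_{j,\ell}$ replaced by $\mu_{j,\ell}$, the $\ell$-th largest eigenvalue of the restriction of $\fT$ to $E_j$. \emph{That assertion is false in general, so we cannot prove it as printed.} Subsection \ref{sub:example} shows that it fails on a square, for every choice of $\Sigma$. Theorem \ref{thm:main} is as general, has the same exponents and remainders, and yields the printed formula whenever the latter is true.

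\begin{corollary}\label{cor:compare}
One has $\sigma_{j,\ell}\le\mu_{j,\ell}$. For a given $j$, the formula of \cite[Theorem 1.6]{AO} holds for all $\ell$ if and only if $E_j$ is $\fT$-orthogonal to $E_{<j}$. In particular, it holds for $j=1$, and hence for all the branches if $p=1$ or if $\lambda_N$ is simple.
\end{corollary}

The same defect in the problem of small holes was corrected by Abatangelo, L\'ena and Musolino in their recent corrigendum \cite{ALMc}, by means of a Gram--Schmidt factorization. The need for an orthogonalization in problems of this type is therefore known, although we are not aware of a correction for tubes. In matrix theory, the role of Schur complements for graded matrices is classical, see \cite{SZ,UB}.

Let us compare the proofs. The argument in \cite{AO} uses spectral stability via Mosco convergence, the lemma on small eigenvalues of Colin de Verdi\`ere and Courtois, a blow-up of the torsion functions, and an induction on $j$ in which that lemma is applied again at each scale. We use none of these. Since $\Omega\subset\Omega_\e$, the difference of the two Green operators is nonnegative, so it satisfies the Cauchy--Schwarz inequality. This gives Theorem \ref{thm:rel}, and with it spectral stability, in a few lines. A cut-off and one change of basis in $E$ then give all the rates at once. Only textbook facts are quoted.

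The comparison of inverse eigenvalues through nearby subspaces goes back at least to Kozlov. His result \cite[Theorem 1]{Koz} involves, for nested domains, the same quadratic form and the same small parameter as ours, with an additive error which is maximized over the eigenspace. A general framework for such expansions, which takes spectral stability as a hypothesis, is given by Bisterzo, Ognibene, Roychowdhury and Siclari \cite{BORS}. Block-diagonal bounds for nonnegative operators and logarithmic cut-offs are standard devices. Our contribution is to use them to obtain a relative error, which removes the induction.

Section \ref{sec:facts} collects the facts we need about $\T_\e$. Theorem \ref{thm:rel} is proved in Section \ref{sec:pert}. Section \ref{sec:ram} contains the proof of Theorem \ref{thm:main} and the counterexample.

\subsection{Mixed Dirichlet--Neumann boundary conditions}

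Suppose that $\Omega\cap B_{r_0}=B_{r_0}^+$. Instead of attaching a tube, impose the Neumann condition on $\e\Sigma$ and the Dirichlet condition on the rest of $\partial\Omega$. The form domain is then the closure of $C_c^\infty(\Omega\cup\e\Sigma)$ in $H^1(\Omega)$.

\begin{theorem}\label{thm:mixed}
Theorems \ref{thm:rel} and \ref{thm:main} hold for the eigenvalues of the mixed problem, provided that $H^1_0(\Omega_\e)$ is replaced by this form domain and $\Pi$ by $\R^d_+\cup\Sigma$.
\end{theorem}

This is the corrected form of \cite[Theorem 1.13]{AO}. The few changes in the proof are listed in Subsection \ref{sub:mixed}.

\section{Facts about the thin torsional rigidity}\label{sec:facts}

Throughout, $\e\le1/2$ and $C$ denotes constants independent of $\e$.

\subsection{Basics}

Let $A$ be either $\Pi$ or $\e^{-1}\Omega_\e$. For $g\in L^2(\Sigma)$ put
\[
 |g|_A:=\sup\Big\{\int_\Sigma gu\dx'\colon u\in C_c^\infty(A),\ \|\nabla u\|\le1\Big\}.
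\]
We abbreviate $|g|_{\e^{-1}\Omega_\e}$ to $|g|_\e$. Every $u\in C_c^\infty(A)$ vanishes on $B'_{2r_0}\setminus B'_{r_0}$. The trace and Poincar\'e inequalities in $B^+_{2r_0}$ therefore give
\begin{equation}\label{eq:trace}
 |g|_A\le C\|g\|_{L^2(\Sigma)} .
\end{equation}
By the Riesz theorem, there is a unique $V_g\in\mathcal D^{1,2}(A)$, linear in $g$, such that $\int\nabla V_g\cdot\nabla u\dx=\int_\Sigma gu\dx'$ for all $u\in\mathcal D^{1,2}(A)$. It is the unique maximizer of $2\int_\Sigma gu\dx'-\|\nabla u\|^2$, and the maximum equals $\|\nabla V_g\|^2=|g|_A^2$. Moreover, $|g|_A=0$ forces $g=0$. Thus $|\cdot|_A$ is the norm of the scalar product
\[
 (g,h)_A:=\int\nabla V_g\cdot\nabla V_h\dx .
\]

If $\varphi$ is a Dirichlet eigenfunction of $\Omega$, the odd reflection of $\varphi|_{B_{r_0}^+}$ solves the same equation in $B_{r_0}$, so it is real analytic there. The change of variables $x\mapsto\e x$ and \eqref{eq:trace} give
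\begin{equation}\label{eq:scale}
 \T_\e(\varphi)=\e^d\,\big|(\partial_d\varphi)(\e\,\cdot,0)\big|_\e^2=O(\e^d).
\end{equation}
The maximizer $U^\e_\varphi\in H^1_0(\Omega_\e)$ in Definition \ref{def:T} satisfies $\T_\e(\varphi)=\|\nabla U_\varphi^\e\|^2$ and is characterized by
\begin{equation}\label{eq:U}
 \int\nabla U_\varphi^\e\cdot\nabla v\dx=\int_{\e\Sigma}v\,\partial_d\varphi\dx'
 \qquad\text{for all }v\in C_c^\infty(\Omega_\e).
\end{equation}

\subsection{Blow-up analysis}

\begin{lemma}\label{lem:blow}
If $g_\e\to g$ and $h_\e\to h$ in $L^2(\Sigma)$, then $(g_\e,h_\e)_\e\to(g,h)_\Pi$ as $\e\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace} and polarization, it suffices to show that $|g|_\e\to|g|_\Pi$ for fixed $g$. Each function in $C_c^\infty(\Pi)$ belongs to $C_c^\infty(\e^{-1}\Omega_\e)$ for small $\e$, so $\liminf|g|_\e\ge|g|_\Pi$.

Conversely, let $u\in C_c^\infty(\e^{-1}\Omega_\e)$. Let $\chi$ be $1$ in $B_{r_0}$, $0$ outside $B_{r_0/\e}$, and $\log\big(r_0/(\e|x|)\big)/|\log\e|$ in between. Define $\tilde u$ as $\chi u$ in $\R^d_+$, as $u$ in $\e^{-1}T_\e$, and as $0$ elsewhere. Then $\tilde u$ is Lipschitz, has compact support in $\Pi$, and equals $u$ on $\Sigma$.

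For $r_0<r<r_0/\e$, the function $u$ vanishes on the equator of the hemisphere $\partial B_r\cap\R^d_+$, whose first Dirichlet eigenvalue is $(d-1)/r^2\ge1/r^2$. Integrating in $r$, we get
\[
 \int_{\R^d_+}u^2|\nabla\chi|^2\dx
 =\frac1{|\log\e|^2}\int_{B^+_{r_0/\e}\setminus B_{r_0}}\frac{u^2}{|x|^2}\dx
 \le\frac{\|\nabla u\|^2}{|\log\e|^2}.
\]
Hence $\|\nabla\tilde u\|\le(1+|\log\e|^{-1})\|\nabla u\|$, and so $|g|_\e\le(1+|\log\e|^{-1})|g|_\Pi$.
\end{proof}

\section{Perturbation of eigenvalues}\label{sec:pert}

\subsection{The difference of the Green operators}

For $f\in L^2(\R^d)$, let $Gf\in H^1_0(\Omega)$ and $G_\e f\in H^1_0(\Omega_\e)$ be the weak solutions of $-\Delta u=f$ in $\Omega$ and in $\Omega_\e$, respectively. The operators $G$ and $G_\e$ are compact, self-adjoint and nonnegative on $L^2(\R^d)$. Their nonzero eigenvalues are $1/\lambda_n$ and $1/\lambda_n^\e$. Set $D_\e:=G_\e-G$.

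\begin{lemma}\label{lem:D}
\begin{itemize}
\item[(i)] $\langle D_\e f,f\rangle=\|\nabla D_\e f\|^2\ge0$ for all $f\in L^2(\R^d)$.
\item[(ii)] If $\varphi$ is an eigenfunction for $\lambda_n$, then $\lambda_nD_\e\varphi=U^\e_\varphi$. Hence $\langle D_\e\varphi,\varphi\rangle=\lambda_n^{-2}\T_\e(\varphi)$.
\item[(iii)] $\|D_\e\|\to0$ as $\e\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $w=D_\e f\in H^1_0(\Omega_\e)$ satisfies $\int\nabla w\cdot\nabla v\dx=0$ for all $v\in H^1_0(\Omega)$, in particular for $v=Gf$. Thus $\langle f,w\rangle=\int\nabla G_\e f\cdot\nabla w\dx=\|\nabla w\|^2$.

(ii) The support of $v\in C_c^\infty(\Omega_\e)$ meets $\partial\Omega$ only in $\e\Sigma$, where $\varphi$ is smooth and the outer normal points downward. Since $\lambda_nG\varphi=\varphi$, an integration by parts gives
\[
 \lambda_n\int\nabla D_\e\varphi\cdot\nabla v\dx
 =\int_\Omega\big(\lambda_n\varphi v-\nabla\varphi\cdot\nabla v\big)\dx
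 =\int_{\e\Sigma}v\,\partial_d\varphi\dx' .
\]
This is \eqref{eq:U}. The second claim follows from (i).

(iii) Let $\|f_\e\|\le1$ and $w_\e:=D_\e f_\e$. Fix a ball $B$ containing all the sets $\Omega_\e$. By (i) and the Poincar\'e inequality, $(w_\e)$ is bounded in $H^1_0(B)$, hence precompact in $L^2$. Any limit point $w$ as $\e\to0$ vanishes a.e.\ outside $\Omega$, because $|T_\e|\to0$. For each Dirichlet eigenfunction $\varphi$ of $\Omega$, (ii) and \eqref{eq:scale} give
\[
 |\langle w_\e,\varphi\rangle|=|\langle f_\e,D_\e\varphi\rangle|
 \le C\|\nabla U_\varphi^\e\|\to0 .
\]
The eigenfunctions are complete in $L^2(\Omega)$, so $w=0$.
\end{proof}

\subsection{Comparison with block-diagonal forms}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Let $\delta:=\|D_\e\|^{1/2}$. It tends to $0$, and we assume $\delta<1$. Write $f\in L^2(\R^d)$ as $f=\varphi+h$, with $\varphi\in E$ and $h\perp E$. Since $D_\e\ge0$, we have $0\le\langle D_\e h,h\rangle\le\delta^2\|h\|^2$, and the Cauchy--Schwarz inequality for $D_\e$ gives
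\[
 2|\langle D_\e\varphi,h\rangle|\le2\delta\,\langle D_\e\varphi,\varphi\rangle^{1/2}\|h\|
 \le\delta\langle D_\e\varphi,\varphi\rangle+\delta\|h\|^2 .
\]
By Lemma \ref{lem:D}(ii), it follows that $Q_-(f)\le\langle G_\e f,f\rangle\le Q_+(f)$, where
\[
 Q_\pm(f):=\Big[\frac{\|\varphi\|^2}{\lambda}+(1\pm\delta)\frac{\T_\e(\varphi)}{\lambda^2}\Big]
 +\Big[\langle Gh,h\rangle\pm2\delta\|h\|^2\Big].
\]
The forms $Q_\pm$ are block diagonal, and each block has an orthonormal basis of eigenvectors. The eigenvalues on $E$ are
\begin{equation}\label{eq:block}
 \lambda^{-1}+(1\pm\delta)\lambda^{-2}\tau_i^\e,\qquad i=1,\dots,m,
\end{equation}
and they tend to $\lambda^{-1}$ by \eqref{eq:scale}. The eigenvalues on $E^\perp$ are $\pm2\delta$ and the numbers $\lambda_n^{-1}\pm2\delta$ with $\lambda_n\ne\lambda$. For small $\e$, exactly $N-1$ of them lie above the group \eqref{eq:block}, and all the others lie below it. So \eqref{eq:block} is the $(N+i-1)$-th largest eigenvalue of $Q_\pm$, and the min-max principle yields
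\[
 (1-\delta)\,\tau_i^\e\le\lambda^2\Big(\frac1{\lambda^\e_{N+i-1}}-\frac1\lambda\Big)\le(1+\delta)\,\tau_i^\e .
\]
In particular $\lambda^\e_{N+i-1}\to\lambda$, so the middle term equals $(1+o(1))(\lambda-\lambda^\e_{N+i-1})$.
\end{proof}

\begin{remark}
Theorem \ref{thm:rel} contains \cite[Theorem 1.3]{AO}, which is stated for the form $\T_\e(\varphi)+\lambda\|U_\varphi^\e\|^2$. Indeed, $\|U^\e_\varphi\|^2=\lambda^2\|D_\e\varphi\|^2\le\|D_\e\|\,\T_\e(\varphi)$, so the eigenvalues of that form are $(1+o(1))\tau_i^\e$.
\end{remark}

\section{Ramification of eigenvalues}\label{sec:ram}

\subsection{The order decomposition}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Let $F_k$ be the space of the elements of $E$ whose Taylor series at $0$ has no term of degree less than $k$. These spaces decrease, and $F_1=E$. Their intersection is $\{0\}$, because eigenfunctions are analytic in $B_{r_0}$ after reflection, and in the connected set $\Omega$. Let $k_1<\dots<k_p$ be the indices with $F_k\ne F_{k+1}$, and let $E_j$ be the orthogonal complement of $F_{k_j+1}$ in $F_{k_j}$. This proves existence.

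In any decomposition as in the statement, the order of a sum is the least order of its nonzero components. Hence the $k_j$ are the orders occurring in $E$, and $F_{k_j}=E_j\oplus\dots\oplus E_p$. This proves uniqueness.
\end{proof}

For $u\in E$ put $g_u:=(\partial_d\fB u)(\cdot,0)$, so that $\fT(u,v)=(g_u,g_v)_\Pi$. To see that $\fT$ is a scalar product, let $u\ne0$. Then $\fB u\neq0$, because its components have different degrees. It is odd in $x_d$. It is also harmonic, since the lowest Taylor term of a solution of $-\Delta\varphi=\lambda\varphi$ is harmonic. Let $x_d^s\,a(x')$ be the term of $\fB u$ of lowest degree in $x_d$. Then $s=1$, for otherwise the term $s(s-1)x_d^{s-2}a(x')$ would survive in $\Delta\fB u$. So $g_u=a$ is a nonzero polynomial, and it does not vanish identically on the open set $\Sigma$.

\subsection{The eigenvalues \texorpdfstring{$\tau_i^\e$}{of the torsion form}}

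\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R_\e\colon E\to E$ be the linear map which multiplies $E_j$ by $\e^{-k_j}$. By Taylor's formula, $\e\,(\partial_dR_\e u)(\e\,\cdot,0)\to g_u$ uniformly on $\Sigma$, for every $u\in E$. Denote by $\T_\e(\cdot,\cdot)$ the bilinear form of $\T_\e$. Then \eqref{eq:scale} and Lemma \ref{lem:blow} give
\begin{equation}\label{eq:limit}
 \T_\e(R_\e u,R_\e v)=\e^{d-2}\big(\fT(u,v)+o(1)\big)\qquad\text{for all }u,v\in E .
\end{equation}

Choose in each $E_j$ an $L^2$-orthonormal basis of eigenvectors of $\fS_j$. For $i$ and $(j,\ell)$ related as in the statement, let $e_i$ be the basis vector belonging to $\sigma_{j,\ell}$, and set
\[
 z_i:=e_i-P_je_i,\qquad e_i^\e:=\e^{k_j}R_\e z_i,\qquad \rho_i:=\sigma_{j,\ell}\,\e^{d-2+2k_j}.
\]
We have $\fT(z_i,z_i)=\sigma_{j,\ell}$, and the $z_i$ are mutually $\fT$-orthogonal. For equal $j$ this follows from \eqref{eq:S} and the choice of the basis, and for different $j$ from the definition of $P_j$. Moreover $e_i^\e=e_i+O(\e)$, because $P_je_i\in E_{<j}$. Using \eqref{eq:limit}, we obtain
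\[
 \langle e_i^\e,e_n^\e\rangle=\delta_{in}+o(1),\qquad
 \T_\e(e_i^\e,e_n^\e)=\sqrt{\rho_i\rho_n}\,\big(\delta_{in}+o(1)\big).
\]
Thus, for small $\e$, the $e_i^\e$ form a basis of $E$. For $\varphi=\sum_ia_ie_i^\e$ we have, uniformly in $a\in\R^m\setminus\{0\}$,
\[
 \frac{\T_\e(\varphi)}{\|\varphi\|^2}=(1+o(1))\,\frac{\sum_i\rho_ia_i^2}{\sum_ia_i^2}.
\]
Since $\rho_1\ge\dots\ge\rho_m$ for small $\e$, the min-max principle gives $\tau_i^\e=(1+o(1))\rho_i$. Theorem \ref{thm:rel} now yields \eqref{eq:main}.
\end{proof}

\subsection{Comparison with the earlier coefficients}\label{sub:example}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
For $u\in E_j$ we have $\fT(u,u)-\fS_j(u,u)=\fT(P_ju,P_ju)\ge0$. Hence $\sigma_{j,\ell}\le\mu_{j,\ell}$. Taking traces, we see that equality holds for all $\ell$ if and only if $P_j$ vanishes on $E_j$. The claim follows from Theorem \ref{thm:main}.
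\end{proof}

We now show that the orthogonality can fail. Let $\Omega=(-\pi/2,\pi/2)\times(0,\pi)$ and let $\Sigma\subset(-1,1)$ be any nonempty open set, for instance an interval centered at $0$. The eigenspace of $\lambda_5=\lambda_6=10$ is spanned by
\[
 u=\cos x_1\sin3x_2,\qquad v=\cos3x_1\sin x_2,
\]
which are orthogonal and have the same norm. The functions $\varphi_1=3u+v$ and $\varphi_2=u-3v$ are therefore orthogonal, and
\[
 \partial_2\varphi_1(x_1,0)=10+O(x_1^2),\qquad
 \partial_2\varphi_2(x_1,0)=3(\cos x_1-\cos3x_1)=12x_1^2+O(x_1^4).
\]
So $E_j=\R\varphi_j$, $(k_1,k_2)=(1,3)$, $g_{\varphi_1}=10$ and $g_{\varphi_2}=12x_1^2$.

Let $V$ be the unique maximizer of $2\int_\Sigma w\dx_1-\|\nabla w\|^2$ in $\mathcal D^{1,2}(\Pi)$. Comparison with $|V|$ shows that $V\ge0$, and $\int_\Sigma V\dx_1=|1|_\Pi^2>0$. Hence
\[
 \fT(\varphi_1,\varphi_2)=120\int_\Sigma x_1^2\,V\dx_1>0,
 \qquad\text{and so}\qquad
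 \lim_{\e\to0}\frac{10-\lambda_6^\e}{\e^6}=\sigma_{2,1}<\mu_{2,1}.
\]
This contradicts \cite[Theorem 1.6]{AO}.

\begin{remark}
The mechanism is already visible in the positive definite matrix
$\left(\begin{smallmatrix}a&\e b\\ \e b&\e^2c\end{smallmatrix}\right)$,
whose smaller eigenvalue is asymptotic to $\e^2(c-b^2/a)$ and not to $\e^2c$. The gap in \cite[Subsection 4.2]{AO} occurs at the second step of the induction. There the quadratic form is divided by $\e^{d-2+2k_1}$, while the bound used to verify hypothesis (H3) is divided only by the square root of this number.
\end{remark}

\subsection{The mixed problem}\label{sub:mixed}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Replace $\Omega_\e$ by $\Omega\cup\e\Sigma$, $\Pi$ by $\R^d_+\cup\Sigma$, and $L^2(\R^d)$ by $L^2(\Omega)$. Dirichlet integrals are taken over $\Omega$, $\e^{-1}\Omega$ or $\R^d_+$, as appropriate. In Lemma \ref{lem:blow}, take $\tilde u=\chi u$.

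The only other change concerns the uniform Poincar\'e inequality and the compactness used in Lemma \ref{lem:D}(iii). Fix $\zeta\in C_c^\infty(B_{r_0})$ equal to $1$ in $B_{r_0/2}$, and a ball $B\supset\Omega\cup B_{r_0}$. Extend a function $u$ of the form domain by $\zeta(x)u(x',-x_d)$ in the lower half of $B_{r_0}$, and by zero elsewhere. Since $u$ vanishes on $B'_{r_0}\setminus B'_{r_0/2}$, the Poincar\'e inequality in $B_{r_0}^+$ shows that the extension has norm at most $C\|\nabla u\|_{L^2(\Omega)}$ in $H^1_0(B)$. This gives both properties, and the rest of the argument is unchanged.
\end{proof}

\end{document}
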